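\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Gi}{\mathbf{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hK}{\widehat K}
\newcommand{\hP}{\widehat P}

\title{The Obstruction to the Hammersley-Clifford Theorem on Hom-Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Markov random field with hard constraints need not be a Gibbs state. We compute the obstruction on the space $\Hom(\Z^d,\HH)$ of graph homomorphisms, for every finite connected graph $\HH$ and every $d\geq2$: finite range Markov cocycles modulo finite range Gibbs cocycles form an explicit space of cohomology classes of degree $d+1$. In the shift-invariant planar case it is $H^1(\Gamma;\R)\oplus H^2(\Gamma;\R)^2\oplus H^3(\Gamma;\R)$, where $\Gamma$ is the square group of $\HH$. It follows that every Markov random field whose support is a strongly irreducible hom-shift is Gibbs with a finite range interaction. We also show that the space of shift-invariant Markov cocycles on a hom-shift can be infinite dimensional and that its dimension is not computable, answering questions of Chandgotia.
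\end{abstract}

\maketitle

\section{Introduction}

There are two ways to say that a random field on $\Z^d$ is governed by local rules. It is a Markov random field (MRF) if its conditional distribution on a finite set depends only on the sites near that set. It is a Gibbs state if this distribution is proportional to a product of local weights. By the Hammersley-Clifford theorem \cite{HC} the two notions agree when the support has a safe symbol. In general they do not \cite{Mouss,CM}, and one would like to know which feature of the support is responsible.

We answer this question for hom-shifts, the spaces $\Hom(\Z^d,\HH)$ of homomorphisms from the lattice to a finite graph $\HH$. They include proper colourings, the hard core model and height function models.

Chandgotia and Meyerovitch \cite{CM} made the question linear by encoding conditional distributions as Markov cocycles, among which the Gibbs cocycles form a subspace. For a cycle $\HH=C_n$, $n\neq4$, they found that the shift-invariant quotient is one dimensional. Chandgotia \cite{C} proved that folding $\HH$ does not change the quotient. He asked for a classification of the graphs for which it vanishes on $\Z^2$, whether the space of shift-invariant Markov cocycles on a hom-shift can be infinite dimensional, and whether its dimension can be computed \cite[Section 5]{C}. The known methods, including the pivot property of \cite{C4}, change a configuration one site at a time. On a general hom-shift this is not possible.

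We allow both the Markov property and the interaction to have arbitrary finite range. This is the form of the problem which is invariant under recoding. Our main result (Theorem \ref{thm:main}) computes the quotient for every $\HH$, every $d\geq2$ and every group of translations, in terms of the discrete homotopy type of $\HH$. For shift-invariant cocycles on $\Z^2$ it reads
\begin{equation}\label{eq:intro}
\frac{\text{Markov cocycles}}{\text{Gibbs cocycles}}\ \cong\ H^1(\Gamma;\R)\oplus H^2(\Gamma;\R)^2\oplus H^3(\Gamma;\R),
\end{equation}
where the square group $\Gamma$ is the fundamental group of $\HH$ with its four-cycles filled in.

This has consequences in both directions. On a hom-shift the safe symbol can be replaced by a weak mixing condition, which strong irreducibility implies (Theorem \ref{thm:mixing}). On the other hand, the space of shift-invariant nearest neighbour Markov cocycles can be infinite dimensional, and no algorithm decides whether it is. There is also a shift-invariant nearest neighbour MRF, fully supported on a hom-shift, which is not Gibbs for any finite range interaction (Theorem \ref{thm:negative}). Such examples were known for specially constructed shift spaces \cite[Section 9]{CM}.

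The cocycles which survive in the quotient are lattice versions of the Wess-Zumino terms of field theory \cite{Witten}: two configurations which agree at infinity form a $d$-sphere, and one integrates a closed $(d+1)$-form over a ball bounded by it. An obstruction in degree $d+1$ also appears in the smooth inverse problem of the calculus of variations \cite{Takens,AD}. Bannai, Kametani and Sasada \cite{BKS} use the cohomology of the translation group to compare closed and exact forms for particle systems with conserved quantities. The square group was used to study mixing properties and continuous cocycles of hom-shifts in \cite{CGHO1,CGHO2}. The cocycles studied there are cocycles of the shift action, whereas ours are cocycles of the asymptotic relation. To pass between graphs and spaces we rely on a theorem of Carranza and Kapulkin \cite{CK}.

Section \ref{sec:background} contains the definitions and the results we quote. In Section \ref{sec:adjacent} we prove that a Markov cocycle changes only by local terms along a discrete homotopy; this takes the place of single site changes. The main results are stated and proved in Section \ref{sec:main}, and Section \ref{sec:further} lists what remains open.

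Calligraphic letters denote graphs and bold letters denote spaces of cocycles. Homology and cohomology have real coefficients unless others are shown.

\section{Background and Notation}\label{sec:background}

\subsection{Hom-Shifts, MRFs and Cocycles}
Fix $d\geq2$. Distances in $\Z^d$ are graph distances unless stated otherwise. A \emph{box} is a product of finite intervals, and $\pi_B$ is the nearest point projection onto the box $B$. We write $|v|$ for the sum of the coordinates of $v\in\Z^d$; only its parity matters.

Let $\HH$ be a finite connected undirected graph with at least one edge. Loops are allowed. Put $X=\Hom(\Z^d,\HH)$. Two configurations are \emph{asymptotic} if they differ at finitely many sites. A \emph{cocycle} is a real function $M$ on asymptotic pairs with $M(x,z)=M(x,y)+M(y,z)$. It has \emph{range} $\rho\geq1$ if $M(x,y)=M(x',y')$ whenever there is a finite set $F$ such that $x=y$ and $x'=y'$ outside $F$, while $x=x'$ and $y=y'$ within distance $\rho$ of $F$. The Markov cocycles of \cite{CM,C} are the cocycles of range one.

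A \emph{finite range interaction} is a real function $V$ on finite patterns which vanishes on patterns of sufficiently large diameter. Its \emph{Gibbs cocycle} is
$$M_V(x,y):=\sum_{A\subset\Z^d\text{ finite}}\big(V(y|_A)-V(x|_A)\big).$$
An MRF $\mu$ of range $\rho$ with support $X$ defines a cocycle of range $\rho$ by $M(x,y)=\log\big(\mu([y]_B)/\mu([x]_B)\big)$, where $B$ is a large box and $[x]_B$ is the cylinder set. The measure is a Gibbs state for $V$ exactly when $M=M_V$; see \cite[Section 3]{CM}.

For a subgroup $\Lambda\subset\Z^d$ let $\M_X^\Lambda$ be the space of $\Lambda$-invariant cocycles of finite range. Let $\Gi_X^\Lambda\subset\M_X^\Lambda$ be the space of Gibbs cocycles of $\Lambda$-invariant finite range interactions. In \cite{C} these symbols refer to range one.

A \emph{rectangle} is a family of four configurations $x^{st}$, $s,t\in\{0,1\}$, with disjoint finite sets $U_1,U_2$ such that $x^{0t}=x^{1t}$ outside $U_1$ and $x^{s0}=x^{s1}$ outside $U_2$. Its \emph{gap} is the distance between $U_1$ and $U_2$. If $M$ has range $\rho$ and the gap exceeds $\rho$, then
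\begin{equation}\label{eq:rectangle}
M(x^{00},x^{10})=M(x^{01},x^{11}).
\end{equation}

\subsection{Reflexive Graphs and Discrete Homotopy}
Let $\RR$ be a finite \emph{reflexive} graph, that is, one with a loop at every vertex. Two homomorphisms $x,y$ into $\RR$ are \emph{adjacent} if $x_v\sim y_v$ for all $v$. A vertex $o$ also denotes the constant configuration. A configuration is \emph{based} at $o$ if it is asymptotic to $o$. A \emph{based homotopy} is a finite sequence of configurations based at $o$ in which consecutive terms are adjacent.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item A homomorphism from a box $B$ to $\RR$ extends to a configuration based at any given vertex $o$ of the same component.
\item Let $M$ be a cocycle on $\Hom(\Z^d,\RR)$. Suppose that for some $r$ the value $M(x,y)$ is determined by the restrictions of $x,y$ to any box containing the $r$-neighbourhood of the set where they differ. If \eqref{eq:rectangle} holds for all rectangles with gap greater than $\rho$, then $M$ has range $\rho$.
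\end{enumerate}
\end{lemma}

\begin{proof}
(1) Collapse $B$ one layer at a time and then follow a walk to $o$. This gives successively adjacent homomorphisms $p_0,\dots,p_n=o$ on $B$, starting with the given one. Let $D(v)$ be the $\ell^\infty$ distance from $v$ to $B$, and put $x_v:=p_{\min(D(v),n)}(\pi_Bv)$. Along an edge at most one of $\pi_B$ and $D$ changes, so $x$ is a homomorphism.

(2) Take $(x,y)$, $(x',y')$ and $F\neq\emptyset$ as in the definition of range. By (1) we can alter both pairs outside a large box so that all four configurations are based at the same vertex. The values of $M$ do not change, and we obtain a rectangle with $U_1=F$ and gap greater than $\rho$.
\end{proof}

The homomorphisms $\{0,1\}^n\to\RR$ form a cubical set \cite{BBLL}. Let $K=K(\RR)$ be its geometric realisation, as in \cite{CK}. Its fundamental groupoid is that of $\RR$ with the closed walks of length at most four filled in. A homomorphism $x:\Z^n\to\RR$ defines a map $|x|:\R^n\to K$, and adjacent homomorphisms between reflexive graphs induce homotopic maps. In particular the realisation of a clique is contractible. Let $C_*(\RR)$ be the chain complex spanned by the cubes $\{0,1\}^n\to\RR$, modulo those which are independent of some coordinate.

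\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item \cite{CK} For $n\geq1$ the map $x\mapsto|x|$ induces a bijection from the based homotopy classes of homomorphisms $\Z^n\to\RR$ based at $o$ onto $\pi_n(K,o)$.
\item \cite{BGJW} The natural map from $C_*(\RR)$ to the singular cubical chains of $K$ is an isomorphism on homology.
\end{enumerate}
\end{thm}

(The isomorphism of \cite{CK} is given by $x\mapsto|x|$ because its construction is natural and a box and all its faces are contractible.)

Let $P\supset K$ be the $(d-1)$-st Postnikov section. To construct it, attach an $(n+1)$-cell along every map from $S^n$, successively for $n=d,d+1,\dots$. Then $\pi_k(P)=\pi_k(K)$ for $k<d$ and $\pi_k(P)=0$ for $k\geq d$, and automorphisms of $\RR$ act on $P$. Define
$$H^{d+1}_\circ(P):=\{\omega\in H^{d+1}(P)\ |\ f^*\omega=0\text{ for all }f:S^i\times S^j\to P\text{ with }i,j\geq2,\ i+j=d+1\}.$$
For $d=2$ the condition is empty.

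\subsection{The Arc Graph and the Square Group}
The \emph{arc graph} $\HH^\circ$ has as vertices the ordered pairs $(a,b)$ with $a\sim b$ in $\HH$, and
$$(a,b)\sim(a',b')\quad\text{if and only if}\quad a\sim b'\text{ and }a'\sim b.$$
It is reflexive and has the involution $\tau(a,b):=(b,a)$.

The \emph{square group} $\Gamma$ of $\HH$ is the group of closed walks at a fixed vertex, modulo insertion and deletion of closed walks of length two and four \cite{CGHO1}. The walks of even length form a subgroup $\Gamma^{ev}$ of index at most two.

\begin{lemma}\label{lem:square}
Let $\RR=\HH^\circ$. Every component of $K$ has fundamental group $\Gamma^{ev}$. If $d=2$, the $\tau$-invariant part of $H^k(P)$ is $H^k(\Gamma)$.
\end{lemma}

\begin{proof}
Let $S$ be the bipartite double cover of $\HH$ with a disc attached along each closed walk of length four. Its components have fundamental group $\Gamma^{ev}$. The vertices of $\HH^\circ$ are the midpoints of the edges of $S$, and two of them are adjacent when they lie on a common closed walk of length four.

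Send an edge of $\HH^\circ$ to a path across the corresponding disc. A closed walk of length four in $\HH^\circ$ is a homomorphism from $\{0,1\}^3$ to the double cover. All six faces are filled in $S$, so the image of the walk is null-homotopic. Conversely, send a path in $S$ to the sequence of edges it traverses. This respects homotopy, since the edges at a vertex, and the edges of a closed walk of length four, form cliques in $\HH^\circ$. These are mutually inverse isomorphisms of fundamental groupoids, and they commute with the involution.

For $d=2$ the components of $P$ are aspherical. If $\HH$ is bipartite there are two of them, exchanged by $\tau$, and $\Gamma=\Gamma^{ev}$. Otherwise there is one, $\tau$ acts on $\Gamma^{ev}$ as conjugation by an odd element of $\Gamma$, and the claim follows by transfer.
\end{proof}

\section{Adjacent Configurations and the Pattern Complex}\label{sec:adjacent}

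In this section $\RR$ is a finite reflexive graph with an involution $\tau$, possibly the identity. Translations act on $\Hom(\Z^d,\RR)$ by
$$(\lambda x)_v:=\tau^{|\lambda|}x_{v-\lambda},$$
and invariance of cocycles and interactions refers to this action.

A \emph{face} is a subset $c=c_1\times\dots\times c_d$ of $\R^d$ in which each $c_i$ is $\{n\}$ or $[n,n+1]$ for some integer $n$. The letter $e$ is reserved for faces of dimension $d$. Fix an integer $r\geq0$. For a box $Q\subset\R^d$ with integer corners, possibly of lower dimension, put
$$B_Q:=(Q+[-r,r]^d)\cap\Z^d.$$

\subsection{Cocycles along a Homotopy}
Let $M$ be a cocycle of range $\rho\leq2r+1$ on $\Hom(\Z^d,\RR)$. Let $p=(x,y)$ be a pair of adjacent homomorphisms defined at least on a box $B$. Define
$$T_Bp:=(x\circ\pi_B,\ y^*),\qquad y^*:=\begin{cases}y&\text{on }B,\\ x\circ\pi_B&\text{outside }B.\end{cases}$$
The projection $\pi_B$ is constant along each edge leaving $B$, so $y^*$ is a homomorphism. Thus $T_Bp$ is an asymptotic pair even when $p$ is not, and we can put
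$$W_p(Q):=M(T_{B_Q}p).$$

\begin{lemma}\label{lem:valuation}
Suppose that a hyperplane $\{u_i=n\}$, $n\in\Z$, cuts $Q$ into closed boxes $Q^-$ and $Q^+$. Then
$$W_p(Q)+W_p(Q^-\cap Q^+)=W_p(Q^-)+W_p(Q^+).$$
\end{lemma}

\begin{proof}
Let $[\alpha,\beta]$ be the $i$-th side of $B=B_Q$ and put $[\alpha',\beta']=[n-r,n+r]$. Let $B^{st}$ be obtained from $B$ by replacing $\alpha$ by $\alpha'$ if $s=0$, and $\beta$ by $\beta'$ if $t=0$. These are the four boxes in the statement. The configurations $x\circ\pi_{B^{st}}$ need not be asymptotic to one another, so we modify them far away.

Let $R$ be $B$ enlarged by $\rho$ on every side, and let $D(v)$ be the $\ell^\infty$ distance from $v$ to $R$. Put
$$\alpha_0(v)=\alpha',\quad\alpha_1(v)=\min(\alpha',\alpha+D(v)),\quad\beta_0(v)=\beta',\quad\beta_1(v)=\max(\beta',\beta-D(v)).$$
Let $\phi^{st}(v)$ be $\pi_B(v)$ with its $i$-th coordinate replaced by the median of $\alpha_s(v)$, $v_i$ and $\beta_t(v)$. Along an edge this median changes by at most one. If another coordinate of $\phi^{st}$ changes along the edge, then $D$ and $v_i$ do not. Hence $x^{st}:=x\circ\phi^{st}$ is a homomorphism.

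Let $y^{st}$ equal $y$ on $B^{st}$ and $x^{st}$ elsewhere. On $R$ the pair $(x^{st},y^{st})$ coincides with $T_{B^{st}}p$. So $y^{st}$ is a homomorphism and $M(x^{st},y^{st})=M(T_{B^{st}}p)$.

Changing $s$ affects finitely many sites, all with $v_i<\alpha'$. Changing $t$ affects finitely many sites, all with $v_i>\beta'$. So both $(x^{st})$ and $(y^{st})$ are rectangles with gap at least $2r+2>\rho$. By the cocycle identity,
$$M(x^{1t},y^{1t})-M(x^{0t},y^{0t})=M(y^{0t},y^{1t})-M(x^{0t},x^{1t}).$$
By \eqref{eq:rectangle} the right hand side does not depend on $t$.
\end{proof}

For $S\subset\{1,\dots,d\}$ let $e_S$ be the face of $e$ on which the coordinates in $S$ are minimal. Define
$$m(e,p):=\sum_S(-1)^{|S|}W_p(e_S).$$
This depends only on $p|_{B_e}$ and vanishes if $x=y$ on $B_e$. It is invariant under every translation which preserves $M$.

\begin{prop}\label{prop:homotopy}
Let $p=(x,y)$ and $p'=(x',y')$ be pairs of adjacent configurations, with $x$ asymptotic to $x'$ and $y$ asymptotic to $y'$. Then
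\begin{equation}\label{eq:homotopy}
M(y,y')-M(x,x')=\sum_e\big(m(e,p')-m(e,p)\big).
\end{equation}
In particular, if $x$ and $y$ are both adjacent and asymptotic, then $M(x,y)=\sum_em(e,(x,y))$.
\end{prop}

\begin{proof}
Let $Q$ be a box which contains the sites where $p\neq p'$ far inside it. By the cocycle identity and the range of $M$, the left hand side of \eqref{eq:homotopy} is $W_{p'}(Q)-W_p(Q)$. Repeated use of Lemma \ref{lem:valuation} gives
$$W_p(Q)=\sum_{c\subset Q,\ c\not\subset\partial Q}(-1)^{d-\dim c}\,W_p(c),$$
and likewise for $p'$. On all other faces $W_p$ and $W_{p'}$ agree. Each face equals $e_S$ for exactly one pair $(e,S)$, and \eqref{eq:homotopy} follows. For the last statement apply it to $(x,x)$ and $(x,y)$.
\end{proof}

\subsection{Reduction to Reflexive Graphs}

\begin{prop}\label{prop:reduce}
Let $X=\Hom(\Z^d,\HH)$ and $X^\circ=\Hom(\Z^d,\HH^\circ)$. Then $\M^\Lambda_X/\Gi^\Lambda_X\cong\M^\Lambda_{X^\circ}/\Gi^\Lambda_{X^\circ}$.
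\end{prop}

\begin{proof}
Define $\pr:X^\circ\to X$ by letting $\pr(z)_v$ be the first entry of $\tau^{|v|}z_v$. Define $\iota:X\to X^\circ$ by
$$\iota(x)_v:=\tau^{|v|}\big(x_v,\,x_{v+(1,0,\dots,0)}\big).$$
Both maps are well defined, local and equivariant, so pulling back by them preserves $\M^\Lambda$ and $\Gi^\Lambda$. We have $\pr\circ\iota=\mathrm{id}$. The arcs $z_v$ and $\iota(\pr(z))_v$ agree in one entry, so $z$ and $\iota(\pr(z))$ are adjacent. By \eqref{eq:homotopy}, for $M\in\M^\Lambda_{X^\circ}$ the cocycle $(\iota\circ\pr)^*M-M$ is the Gibbs cocycle of the $\Lambda$-invariant family of local functions $z\mapsto m\big(e,(z,\iota(\pr(z)))\big)$.
\end{proof}

\subsection{The Pattern Complex}
The \emph{pattern complex} $Y=Y_r$ has one cell $(c,\theta)$, a copy of $c$, for each face $c$ and each $\theta\in\Hom(B_c,\RR)$. The cells are glued by restriction of patterns, as in the construction of Anderson and Putnam \cite{AP}. It has dimension $d$. A configuration $x$ defines a map $s_x:\R^d\to Y$ which sends $c$ to $(c,x|_{B_c})$.

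Put $\hK=K\times\R^d$ and $\hP=P\times\R^d$, with $\lambda$ acting by $\tau^{|\lambda|}$ on the first factor and by translation on the second. There is an equivariant map $Y\to\hK$ which sends the point $u$ of the cell $(c,\theta)$ to $(|\theta|(u),u)$. Passing to mapping cylinders, we regard $Y\subset\hK\subset\hP$.

If $x,y$ are adjacent and asymptotic, they form a homomorphism $\Z^d\times\{0,1\}\to\RR$. This gives a compactly supported homotopy from $s_x$ to $s_y$ in $\hK$, and hence a class $\langle x,y\rangle\in H_{d+1}(\hK,Y)$.

\begin{prop}\label{prop:complex}
We have $H_k(\hK,Y)=0$ for $k\leq d$, and the classes $\langle x,y\rangle$ span $H_{d+1}(\hK,Y)$. If $M$ has range at most $2r+1$, there is a linear functional $h_0$ on $H_{d+1}(\hK,Y)$ with $h_0\langle x,y\rangle=M(x,y)$.
\end{prop}

\begin{proof}
\emph{Step 1: a double complex.} Let $C_{k,j}$ be spanned by the pairs $(c,\theta)$, where $\dim c=k$ and $\theta(v,t_1,\dots,t_j)$ is a homomorphism $B_c\times\{0,1\}^j\to\RR$. Such a pair is set to zero if $\theta$ is independent of some $t_l$. The horizontal differential is the boundary in $c$, and the vertical differential $\delta$ is the boundary in $t$. The row $C_{*,0}$ is the cellular chain complex of $Y$. Each $(c,\theta)$ defines a singular cube $c\times[0,1]^j\to\hK$, so the total complex $C$ maps to the chains of $\hK$.

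This map is an isomorphism on homology. Indeed, the column over $c$ is $C_*(\RR^{B_c})$, where $\RR^{B}$ is the reflexive graph of homomorphisms $B\to\RR$. Collapsing $B$ one layer at a time shows that evaluation at a site is a homotopy equivalence $\RR^B\to\RR$, and different sites give homotopic evaluations. The vertical homology is therefore the cellular chain complex of $\R^d$ with constant coefficients $H_*(C_*(\RR))$. Since $\R^d$ is contractible, Theorem \ref{thm:quoted}(2) gives the claim. Thus $H_*(\hK,Y)$ is computed by the rows $j\geq1$.

\emph{Step 2: the rows.} Fix $j\geq1$. Extend the definition of $T_B$ by
$$T_B\theta(v,t):=\begin{cases}\theta(v,t)&\text{if }v\in B,\\ \theta(\pi_Bv,0,t_2,\dots,t_j)&\text{if }v\notin B.\end{cases}$$
If $\Theta:\Z^d\times\{0,1\}^j\to\RR$ is independent of $t_1$ outside a finite set of sites, then $\langle\Theta\rangle:=\sum_e(e,\Theta|_{B_e})$ is a finite sum and a horizontal cycle. We claim that the row $C_{*,j}$ is exact in degrees below $d$, and that its space $Z_j$ of $d$-cycles is spanned by these $\langle\Theta\rangle$.

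Let $c[i,n]$ be the face obtained from $c$ by replacing $c_i$ by $[n,n+1]$, and put
$$(c,\theta)_{i,n}:=\big(c[i,n],\ (T_{B_c}\theta)|_{B_{c[i,n]}}\big).$$
This is zero when $B_{c[i,n]}$ misses $B_c$, since the pattern is then independent of $t_1$. So we can define linear maps
$$w_i(c,\theta):=\sum_{n\in\Z}(c,\theta)_{i,n}\quad\text{for all }c,\qquad\qquad g_i(c,\theta):=\sum_{n\geq a}(c,\theta)_{i,n}\quad\text{if }c_i=\{a\}.$$
When $c_i=[a,a+1]$, write $\partial_i^-$ and $\partial_i^+$ for restriction to the lower and upper faces in direction $i$, and $\partial_i=\partial_i^+-\partial_i^-$. Operators with different indices commute, because they act on different coordinates of $v$. Moreover $w_1\cdots w_d(c,\theta)=\langle T_{B_c}\theta\rangle$. We have
\begin{equation}\label{eq:contraction}
\partial_ig_i=-1,\qquad\qquad 1+g_i\partial_i=w_i-w_i\partial_i^-.
\end{equation}
The first identity is a telescoping sum. For the second, let $c_i=[a,a+1]$ and look at the terms of $w_i(c,\theta)$. The term $n=a$ is $(c,\theta)$. The terms $n>a$ are those obtained from $\partial_i^+(c,\theta)$, and the terms $n<a$ are those obtained from $\partial_i^-(c,\theta)$. Hence $w_i=1+g_i\partial_i^++(w_i-g_i)\partial_i^-$, as required.

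The row is the total complex of the commuting maps $\partial_1,\dots,\partial_d$. Since $\partial_1$ is surjective, the row has the same homology as the subcomplex $\ker\partial_1$. The map $g_2$ preserves this subcomplex, so $\partial_2$ is surjective on it. Continuing in this way, we find that the homology is concentrated in degree $d$. If $z\in Z_j$, then $\partial_iz=0$ for all $i$, and \eqref{eq:contraction} gives
$$z=\prod_i(w_i-w_i\partial_i^-)\,z=w_1\cdots w_d\sum_S(-1)^{|S|}\prod_{i\in S}\partial_i^-\,z.$$
This is a combination of cycles $\langle T_{B_c}\theta\rangle$, which proves the claim.

\emph{Step 3: conclusion.} By Steps 1 and 2, $H_k(\hK,Y)=0$ for $k\leq d$, and $H_{d+1}(\hK,Y)=Z_1/\delta Z_2$ is spanned by the classes $\langle x,y\rangle$. The function $m$ is a linear functional on $C_{d,1}$, and $m\langle x,y\rangle=M(x,y)$ by Proposition \ref{prop:homotopy}.

It remains to check that $m$ vanishes on $\delta\langle\Theta\rangle$ for $j=2$. Write $\Theta=(x^{t_1t_2})$, so that $x^{0t}$ is asymptotic to $x^{1t}$. The two faces in direction $t_2$ contribute $M(x^{01},x^{11})-M(x^{00},x^{10})$. The two faces in direction $t_1$ contribute, with the opposite sign,
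$$\sum_e\big(m(e,(x^{10},x^{11}))-m(e,(x^{00},x^{01}))\big).$$
These are equal by \eqref{eq:homotopy}.
\end{proof}

\section{The Main Results}\label{sec:main}

Let $P$ be the space associated with $\RR=\HH^\circ$ and its involution $\tau$. If $\HH$ is reflexive, one may instead take $\RR=\HH$ and $\tau=\mathrm{id}$. A translation $\lambda$ acts on $H^*(P)$ by $\tau^{|\lambda|}$, and a superscript $\Lambda$ denotes the invariant part.

\begin{thm}\label{thm:main}
Let $\HH$ be a finite connected graph, $d\geq2$ and $X=\Hom(\Z^d,\HH)$. For every subgroup $\Lambda\subset\Z^d$,
$$\M^\Lambda_X/\Gi^\Lambda_X\ \cong\ H_\circ^{d+1}(P)^\Lambda\ \oplus\ \bigoplus_{k=1}^d H^k(P)^\Lambda\otimes H^{d+1-k}(\Lambda).$$
\end{thm}

Together with Lemma \ref{lem:square} this gives the classification in the plane.

\begin{corollary}\label{cor:plane}
Let $X=\Hom(\Z^2,\HH)$. For $\Lambda=\Z^2$ the quotient is given by \eqref{eq:intro}. In particular $\M_X^{\Z^2}=\Gi_X^{\Z^2}$ if and only if $H^1(\Gamma)=H^2(\Gamma)=H^3(\Gamma)=0$. Without invariance, $\M_X^{\{0\}}=\Gi_X^{\{0\}}$ if and only if $H^3(\Gamma^{ev})=0$.
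\end{corollary}

A \emph{chessboard} is a configuration whose value at $v$ depends only on the parity of $|v|$. We say that $X$ has \emph{sublinear filling} if there is a function $g(n)=o(n)$ with the following property: for all $x\in X$ and all $n$, some $y\in X$ agrees with $x$ on $[-n,n]^d$ and with a chessboard outside $[-n-g(n),n+g(n)]^d$. A strongly irreducible hom-shift has this property with $g$ constant.

\begin{thm}\label{thm:mixing}
If $X=\Hom(\Z^d,\HH)$ has sublinear filling, then $\M_X^\Lambda=\Gi_X^\Lambda$ for every $\Lambda$. Hence every $\Lambda$-invariant MRF with support $X$ is a Gibbs state for a $\Lambda$-invariant finite range interaction.
\end{thm}

The next theorem is about cocycles and MRFs of range one, as in the questions of \cite{C}.

\begin{thm}\label{thm:negative}
\begin{enumerate}
\item For every $d\geq2$ there is a graph $\HH$ such that the shift-invariant cocycles of range one on $\Hom(\Z^d,\HH)$ form an infinite dimensional space.
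\item For $d=2$ no algorithm decides, given $\HH$, whether this space is finite dimensional. No algorithm decides whether $\M_X^{\Z^2}=\Gi_X^{\Z^2}$.
\item For every $d\geq2$ there are a graph $\HH$ and a shift-invariant MRF of range one with support $\Hom(\Z^d,\HH)$ which is not a Gibbs state for any finite range interaction, shift-invariant or not.
\end{enumerate}
\end{thm}

\noindent\textbf{Examples:}
\begin{enumerate}
\item \emph{Folding.} A fold of $\HH$ induces a retraction of $\HH^\circ$ which commutes with $\tau$ and is adjacent to the identity. So it does not change the quotient. This is the finite range counterpart, for hom-shifts, of the main result of \cite{C}.

\item \emph{Proper $q$-colourings, $q\geq4$.} Let $\HH$ be the complete graph on $\{1,\dots,q\}$ without loops. Choose $f_1(b)\in\{1,2\}\setminus\{b\}$ and $f_2(a)\in\{3,4\}\setminus\{a\}$. The map $(a,b)\mapsto(f_1(b),f_2(a))$ sends $\HH^\circ$ into a clique and is adjacent to the identity. So $K$ is contractible and the quotient vanishes in every dimension.

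\item \emph{Four-cycle free graphs.} If $\HH$ has no loops and no four-cycles, then $\Gamma$ is free. The shift-invariant quotient on $\Z^2$ has dimension equal to the cycle rank of $\HH$. For cycles this agrees with \cite{CM}.

\item \emph{Surfaces.} Suppose that $\HH$ quadrangulates a closed surface and that all its four-cycles bound faces. The shift-invariant quotient on $\Z^2$ vanishes for the sphere and the projective plane. It has dimension $2g+2$ for the orientable surface of genus $g\geq1$.
\end{enumerate}

\subsection{A Concrete Example}
The following illustration is not needed for the proofs. Let $d=2$ and let $\HH$ be the torus graph $\Z^2/6\Z^2$, so that the quotient has dimension four. An asymptotic pair $(x,y)$ lifts to homomorphisms $\tilde x,\tilde y:\Z^2\to\Z^2$ which agree at infinity. Let $J_e(x)$ be the signed area of the image of the unit square $e$, and let $u(e)$ be the centre of $e$. For $i=1,2$ consider
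$$\sum_v(\tilde y_v-\tilde x_v)_i\qquad\text{and}\qquad\sum_eu(e)_i\,\big(J_e(y)-J_e(x)\big).$$
The first is a height cocycle as in \cite{CM}. The second is a dipole moment; it is shift-invariant because $\sum_e(J_e(y)-J_e(x))=0$.

Use coordinates $(h_1,h_2)$ on the torus and $(u_1,u_2)$ on the plane. The graphs of $x$ and $y$ over a large square form a $2$-sphere in the product. Up to signs and local terms, the four cocycles are the integrals of $dh_i\,du_1\,du_2$ and $dh_1\,dh_2\,du_i$ over a ball bounded by this sphere. We shall prove that every cocycle of finite range has such a description, with $\hP$ in place of the product.

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:reduce} we may work on $\Hom(\Z^d,\RR)$, with the notation of Section \ref{sec:adjacent}.

Let $(x,y)$ be any asymptotic pair. The restrictions of $s_x$ and $s_y$ to a large box $Q$ agree on $\partial Q$, so they form a $d$-sphere in $Y$. Since $\pi_d(\hP)=\pi_{d+1}(\hP)=0$, this sphere bounds a ball in $\hP$ which is unique up to homotopy. Let
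$$[x,y]\in H_{d+1}(\hP,Y)$$
be its class. It is independent of $Q$ and is determined by the restrictions of $x,y$ to $B_Q$. It is equivariant and satisfies $[x,z]=[x,y]+[y,z]$. Its boundary is $\sum_e\big((e,y|_{B_e})-(e,x|_{B_e})\big)$. For adjacent $x,y$ it is the image of $\langle x,y\rangle$, where homotopies are oriented accordingly.

\begin{prop}\label{prop:universal}
We have $H_k(\hP,Y)=0$ for $k\leq d$, and the classes $[x,y]$ span $H_{d+1}(\hP,Y)$. If $M$ has range at most $2r+1$, there is a unique linear functional $h$ on $H_{d+1}(\hP,Y)$ with $M(x,y)=h[x,y]$ for all asymptotic pairs.
\end{prop}

\begin{proof}
We treat each component of $\RR$ separately and fix a vertex $o$ in it. The pair $(\hP,\hK)$ is $d$-connected and $\pi_{d+1}(\hP,\hK)=\pi_d(K)$. By the relative Hurewicz theorem \cite[Theorem 4.37]{Hatcher} and Theorem \ref{thm:quoted}(1), its homology vanishes up to degree $d$ and is spanned in degree $d+1$ by the images of the classes $[o,x]$, with $x$ based. The first sentence now follows from Proposition \ref{prop:complex} and the exact sequence of the triple. It implies uniqueness.

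For existence, attach cells of dimension at most $d$ to $Y$ to obtain a complex $Y'$ with a $d$-connected map to $\hK$. We again regard this map as an inclusion. Since $H_{d+1}(Y',Y)=0$, the functional $h_0$ of Proposition \ref{prop:complex} extends to $H_{d+1}(\hK,Y')$. We also evaluate $h_0$ on $\pi_{d+1}(\hK,Y')$, through the Hurewicz map.

Use the contractible subcomplex $s_o(\R^d)$ as the base point. For based $x$ let $\{x\}\in\pi_d(Y')$ be the class of $s_x$, and put $E(x):=M(o,x)$. Consider the exact sequence
$$\pi_{d+1}(\hK)\longrightarrow\pi_{d+1}(\hK,Y')\overset{\partial}{\longrightarrow}\pi_d(Y')\longrightarrow\pi_d(\hK)\longrightarrow0.$$
By Theorem \ref{thm:quoted}(1) every element of $\pi_d(Y')$ has the form $\{x\}+\partial\beta$. Define
$$h(\{x\}+\partial\beta):=E(x)+h_0(\beta).$$

\noindent\emph{The map $h$ is well defined.} Suppose that $\partial\beta=\{x'\}-\{x\}$. We must show that $h_0(\beta)=E(x')-E(x)$. The maps $|x|$ and $|x'|$ represent the same element of $\pi_d(K)$, so there is a based homotopy $x=x^0,\dots,x^n=x'$. It defines an element $\beta'$ with $\partial\beta'=\partial\beta$, and
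$$h_0(\beta')=\sum_lh_0\langle x^l,x^{l+1}\rangle=\sum_lM(x^l,x^{l+1})=E(x')-E(x).$$
The difference $\beta-\beta'$ comes from $\pi_{d+1}(K)$. By Theorem \ref{thm:quoted}(1) in dimension $d+1$, it is represented by a based homotopy from $o$ to $o$. The same computation gives $h_0(\beta-\beta')=0$.

\smallskip
\noindent\emph{The map $h$ is additive.} Two elements of $\pi_d(Y')$ can be written as $\{x\}+\partial\beta$ and $\{x'\}+\partial\beta'$, where $x$ and $x'$ differ from $o$ only in two distant boxes. Let $x''$ contain both patterns. Then $\{x''\}=\{x\}+\{x'\}$, and $E(x'')=E(x)+E(x')$ by \eqref{eq:rectangle}.

\smallskip
\noindent\emph{The map $h$ is invariant under $\pi_1(Y')=\pi_1(K)$.} On the image of $\partial$ this holds because the Hurewicz map is invariant. Let $x$ be based and let $\gamma=(\gamma_0,\dots,\gamma_l)$ be a closed walk at $o$. For large $n$ put $z_v=\gamma_{n+l-\|v\|_\infty}$ if $n\leq\|v\|_\infty\leq n+l$, and $z_v=o$ otherwise. Let $z'$ equal $x$ on $[-n,n]^d$ and $z$ elsewhere. Then $\{z'\}-\{z\}=\gamma\cdot\{x\}$, and $E(z')-E(z)=E(x)$ by \eqref{eq:rectangle}.

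\smallskip
The pair $(\hP,Y')$ is $d$-connected and $\pi_{d+1}(\hP,Y')=\pi_d(Y')$. By the relative Hurewicz theorem, $H_{d+1}(\hP,Y';\Z)$ is the quotient of $\pi_d(Y')$ by the action of $\pi_1(Y')$. So $h$ defines a linear functional on $H_{d+1}(\hP,Y')$, which we pull back to $H_{d+1}(\hP,Y)$. It satisfies $h[o,x]=E(x)$, and hence $h[x,y]=M(x,y)$ for based $x,y$. By Lemma \ref{lem:extend}(1) any asymptotic pair can be made based by a change outside a large box, and this affects neither side.
\end{proof}

Conversely, every linear functional $h$ on $H_{d+1}(\hP,Y)$ defines a cocycle $M_h(x,y):=h[x,y]$. It need not have finite range, because changes made in two distant but linked regions can interact. The next two lemmas identify when this happens.

\begin{lemma}\label{lem:suspension}
Let a $d$-dimensional box $Q$, with a finite cell structure, be the union of subcomplexes $A_1,A_2$ which both contain $\partial Q$. Let $f^{st}:Q\to Z$ be maps to a space $Z$ with $f^{0t}=f^{1t}$ on $A_1$ and $f^{s0}=f^{s1}$ on $A_2$. Let $\xi_t\in\pi_d(Z)$ be the sphere formed by $f^{0t}$ and $f^{1t}$, based at a corner of $Q$. Then a non-zero multiple of $\xi_1-\xi_0$ is a sum of Whitehead products of classes of degree at least two and of elements $\gamma\cdot\eta-\eta$, with $\gamma\in\pi_1(Z)$ and $\eta\in\pi_d(Z)$.
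\end{lemma}

\begin{proof}
It is enough to treat the universal case $Z=\Sigma$. Here $\Sigma$ consists of four copies $Q^{st}$ of $Q$, with $Q^{0t}$ glued to $Q^{1t}$ along $A_1$ and $Q^{s0}$ glued to $Q^{s1}$ along $A_2$. Every cell lies in $A_1$ or $A_2$, so the chain $Q^{11}-Q^{01}-Q^{10}+Q^{00}$ is zero. Thus $\xi_1-\xi_0$ has zero image in $H_d(\Sigma;\Q)$.

Collapsing $Q^{00}$ gives $\Sigma\simeq Q/A_1\vee Q/A_2$, and $Q/A_i$ is homotopy equivalent to the suspension of $A_i$. So, up to homotopy, $\Sigma$ is a wedge of circles and of the suspension $\Sigma'$ of a connected complex. Its universal cover $\tilde\Sigma$ is a wedge of copies of $\Sigma'$ indexed by $\pi_1(\Sigma)$.

The suspension of a connected complex is rationally a wedge of spheres, and its rational homotopy Lie algebra is free on these spheres \cite[Section 24]{FHT}. Therefore $\pi_d(\Sigma)\otimes\Q$ modulo Whitehead products of classes of degree at least two is $H_d(\tilde\Sigma;\Q)$. Dividing further by the action of $\pi_1(\Sigma)$ leaves $H_d(\Sigma';\Q)=H_d(\Sigma;\Q)$, where $\xi_1-\xi_0$ vanishes.
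\end{proof}

\begin{lemma}\label{lem:linking}
The cocycle $M_h$ has finite range if and only if the pullback of $h$ to $H_{d+1}(\hP)=H_{d+1}(P)$ belongs to $H^{d+1}_\circ(P)$.
\end{lemma}

\begin{proof}
Filling spheres in $\hP$ defines a $\pi_1$-invariant homomorphism $b:\pi_d(Y)\to H_{d+1}(\hP,Y)$. A Whitehead product is given by the attaching map of the top cell of $S^i\times S^j$. So $b$ sends the Whitehead product of $\eta\in\pi_i(Y)$ and $\eta'\in\pi_j(Y)$ to the class of a map $S^i\times S^j\to\hP$ extending $\eta\vee\eta'$.

Suppose that $h$ vanishes on all such classes with $i,j\geq2$. Take a rectangle with gap greater than $d(2r+1)$, so that no $B_c$ meets both $U_1$ and $U_2$. Let $Q$ be a large box, and let $A_l$ be the union of its faces $c$ with $B_c\cap U_l=\emptyset$. Lemma \ref{lem:suspension} applies to the maps $s_{x^{st}}$ and gives
\begin{equation}\label{eq:second}
M_h(x^{01},x^{11})-M_h(x^{00},x^{10})=h\big(b(\xi_1-\xi_0)\big)=0.
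\end{equation}
By Lemma \ref{lem:extend}(2), $M_h$ has finite range.

Conversely, suppose that $M_h$ has finite range. Let $f:S^i\times S^j\to P$ with $i,j\geq2$ and $i+j=d+1$. Since $\pi_{d+1}(P)=0$, the homotopy class of $f$ is determined by its restrictions to the two spheres. Since $i,j<d$, these are represented by homomorphisms $a:\Z^i\to\RR$ and $a':\Z^j\to\RR$ based at some vertex $o$. For large $n$ put $x^{00}=o$ and
\begin{align*}
x^{10}_v&=a\big(\max(|v_1|,\dots,|v_j|)-n,\ v_{j+1},\dots,v_d\big),\\
x^{01}_v&=a'\big(\max(|v_1-n|,|v_{j+1}|,\dots,|v_d|)-n,\ v_2,\dots,v_j\big).
\end{align*}
These are homomorphisms. They differ from $o$ only near two cubical spheres, of dimensions $j-1$ and $i-1$, which are linked once and whose distance tends to infinity with $n$. Let $x^{11}$ contain both patterns. For large $n$ the left hand side of \eqref{eq:second} vanishes.

Take for $A_1,A_2$ the complements in $Q$ of disjoint open cubical tubes around the two spheres, wide enough to contain the changes of the maps $s_{x^{st}}$. Then $Q/A_1\simeq S^i\vee S^d$ and $Q/A_2\simeq S^j\vee S^d$, with $S^i$ and $S^j$ given by discs normal to the tubes. Hence
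$$\pi_d(\Sigma)=\pi_d(Q/A_1)\oplus\pi_d(Q/A_2)\oplus\Z,$$
where $\Z$ is generated by the Whitehead product of $S^i$ and $S^j$. The first two components of $\xi_1-\xi_0$ vanish. Its third component is that of the collapse map $Q/\partial Q\to Q/A_1\vee Q/A_2$, which is the linking number $\pm1$. On the normal discs $x^{10}$ and $x^{01}$ restrict to $a$ and $a'$. Therefore $b(\xi_1-\xi_0)=\pm f_*[S^i\times S^j]$, and $h$ vanishes on this class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Lambda$ acts freely and properly on $(\hP,Y_r)$, and the homology of this pair vanishes below degree $d+1$. By the Cartan-Leray spectral sequence, the $\Lambda$-invariant functionals on $H_{d+1}(\hP,Y_r)$ form the space $H^{d+1}(\hP/\Lambda,Y_r/\Lambda)$. By Proposition \ref{prop:universal} the map $h\mapsto M_h$ identifies it with a space $\mathbf B_r$ of $\Lambda$-invariant cocycles. By existence and uniqueness in the same proposition, $\mathbf B_r$ contains all $\Lambda$-invariant cocycles of range at most $2r+1$. Since $Y_r$ has dimension $d$, there is an exact sequence
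\begin{equation}\label{eq:exact}
H^d(Y_r/\Lambda)\longrightarrow\mathbf B_r\longrightarrow H^{d+1}(\hP/\Lambda)\longrightarrow0.
\end{equation}

A cellular $d$-cochain on $Y_r/\Lambda$ is a $\Lambda$-invariant interaction supported on the boxes $B_e$. By the formula for the boundary of $[x,y]$, the first map sends it to its Gibbs cocycle. Every element of $\Gi^\Lambda$ arises in this way for large $r$: assign the term of a finite set $A$ to the face $e$ whose lowest corner is the lexicographically first point of $A$.

Restriction of patterns gives a map $Y_{r+1}\to Y_r$ over $P\times\R^d$ which preserves the classes $[x,y]$. So $\mathbf B_r\subset\mathbf B_{r+1}$, compatibly with \eqref{eq:exact}, and
$$\Big(\bigcup_r\mathbf B_r\Big)\Big/\Gi^\Lambda\cong H^{d+1}(\hP/\Lambda).$$
The union contains $\M^\Lambda$. By Lemma \ref{lem:linking}, $\M^\Lambda/\Gi^\Lambda$ corresponds to the classes whose pullback to $\hP$ lies in $H^{d+1}_\circ(P)$.

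Finally let $\Lambda_0$ consist of the $\lambda\in\Lambda$ with $|\lambda|$ even. Then $\hP/\Lambda_0=P\times(\R^d/\Lambda_0)$. The K\"unneth formula and transfer give
$$H^{d+1}(\hP/\Lambda)=\bigoplus_{k=1}^{d+1}H^k(P)^\Lambda\otimes H^{d+1-k}(\Lambda),$$
and pullback to $\hP$ is the projection onto the summand $k=d+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixing}}
Let $\RR=\HH^\circ$. We show that each component of $K$ has finite fundamental group and satisfies $\pi_k\otimes\Q=0$ for $2\leq k<d$. Then $P$ has no real cohomology in positive degrees, and Theorem \ref{thm:main} applies.

Given $z\in\Hom(\Z^d,\RR)$ and $n$, apply sublinear filling to $\pr(z)$ with radius $n+1$, and then apply $\iota$. We obtain a configuration $z'$ which is adjacent to $z$ on $[-n,n]^d$ and constant on $\{\|v\|_\infty\geq n'\}$, where $n'=n+o(n)$ does not depend on $z$. Lift $z$ and $z'$ to the universal cover $\tilde K$ of the component so that they remain adjacent on the box. Since $d\geq2$, the lift of $z'$ is also constant on $\{\|v\|_\infty\geq n'\}$.

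Suppose that the fundamental group is infinite. Then the $1$-skeleton of $\tilde K$ contains a geodesic of length $2n$. Let $z$ depend only on $v_1$ and follow this geodesic for $-n\leq v_1\leq n$. The values of the lift of $z'$ at $(\pm n,0,\dots,0)$ are at distance at least $2n-2$. But both lie within $n'-n$ of its constant value, which is impossible for large $n$.

So $\tilde K$ has finitely many cells in each dimension. Suppose that $k$ is least with $2\leq k<d$ and $\pi_k\otimes\Q\neq0$. By the rational Hurewicz theorem, some cellular $k$-cocycle $\alpha$ on $\tilde K$ is non-zero on a lift of a based homomorphism $a:\Z^k\to\RR$. Let $z$ repeat $a$ periodically, on well separated boxes, in the first $k$ coordinates, and let it be independent of the others. As $k\geq2$, all the copies have the same lift.

The sum of $\alpha$ over the lift of $z$ on $[-n,n]^k\times\{0\}^{d-k-1}\times\{n\}$ is $\kappa n^k+O(n^{k-1})$ with $\kappa\neq0$. By adjacency and Stokes' formula, the same holds for $z'$. Since $\alpha$ is bounded, the sum for $z'$ on $[-n',n']^k\times\{0\}^{d-k-1}\times\{n\}$ is $\kappa n^k+o(n^k)$. This set is one face of the box $[-n',n']^k\times\{0\}^{d-k-1}\times[n,n']$, and $z'$ is constant on all the other faces. So the sum is zero, a contradiction.\qed

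\subsection{Proof of Theorem \ref{thm:negative}}
We first construct cocycles of range one. Let $L$ be a finite connected simplicial complex. Let $L'$ be an iterated barycentric subdivision such that the barycentric coordinates of $L$ vary by less than $1/((d+2)(\dim L+1))$ on each simplex of $L'$. Let $\HH_L$ be the $1$-skeleton of $L'$ with a loop added at each vertex. It can be computed from $L$. In this subsection $\RR=\HH_L$ and $\tau=\mathrm{id}$.

For a vertex $a$ of $L'$ choose a vertex $\varphi(a)$ of $L$ at which its barycentric coordinate is largest. That coordinate is positive on every simplex of $L'$ with a vertex within graph distance $d$ of $a$. This has two consequences. First, closed walks of length at most four are null-homotopic in $L$, so $\pi_1(K)=\pi_1(L)$. Second, for a configuration $x$ and a face $c$, the vertices $\varphi(x_v)$, $v\in c\cap\Z^d$, span a simplex $\sigma_x(c)$ of $L$. A map $f:\R^d\to L$ is \emph{carried} by $x$ if $f(c)\subset\sigma_x(c)$ for all $c$. Such maps exist, and any two are linearly homotopic.

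Call a homomorphism $\chi:\pi_d(L)\to\R$ \emph{admissible} if it factors through the coinvariants $H_d(\tilde L)_{\pi_1(L)}$, where $\tilde L$ is the universal cover. Then $\chi$ is $\pi_1$-invariant and vanishes on Whitehead products. For an asymptotic pair $(x,y)$ choose carried maps which agree outside a large box, and let $M^\chi(x,y)$ be the value of $\chi$ on the sphere which they form.

\begin{lemma}\label{lem:rangeone}
For admissible $\chi$, $M^\chi$ is a shift-invariant cocycle of range one on $\Hom(\Z^d,\HH_L)$. The linear map $\chi\mapsto M^\chi$ is injective.
\end{lemma}

\begin{proof}
Clearly $M^\chi$ is a shift-invariant cocycle. By Lemma \ref{lem:extend}(2) we need to check \eqref{eq:rectangle} when no site of $U_1$ is adjacent to a site of $U_2$. Choose a corner $v(c)$ of each face $c$, outside $U_1\cup U_2$ whenever possible. The corners of a face form a connected set, so if $v(c)\in U_l$ then all corners of $c$ lie in $U_l$. Hence no chain of faces $c_0\subset\dots\subset c_k$ has chosen corners in both $U_1$ and $U_2$.

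Let $f^{st}$ be the simplicial map on the barycentric subdivision of $\R^d$ which sends the centre of $c$ to $\varphi(x^{st}_{v(c)})$. It is carried by $x^{st}$. In a large box let $A_l$ be the union of the simplices with no chosen corner in $U_l$. Lemma \ref{lem:suspension} now gives \eqref{eq:rectangle}.

For injectivity, represent a class in $\pi_d(L)$ by a map $f:\R^d\to L$ equal to a vertex $o$ of $L$ outside a compact set. After rescaling, $f(v+[-1,1]^d)$ lies in the open star of a vertex $x_v$ of $L'$ for each $v\in\Z^d$. Then $x$ is a configuration based at $o$. For $u\in c$ the smallest simplex of $L$ containing $f(u)$ contains $\sigma_x(c)$. So $f$ is linearly homotopic to a map carried by $x$, and $M^\chi(o,x)=\chi(f)$.
\end{proof}

If $\tilde L$ is $(d-1)$-connected and $G=\pi_1(L)$, then $\pi_d(L)=H_d(\tilde L;\Z)$, and $H_{d+1}(G)$ embeds in $H_d(\tilde L)_G$ when $\dim L\leq d$ \cite[Section II.5]{Brown}. In this situation Lemma \ref{lem:rangeone} gives an infinite dimensional space of cocycles whenever $H_{d+1}(G)$ is infinite dimensional.

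\medskip
\noindent\emph{Proof of Part (1).} Let $G_d$ be the kernel of the map from a product of $d+1$ free groups of rank two to $\Z$ which sends every generator to $1$. By Stallings \cite{Stallings} and Bieri \cite{Bieri}, $G_d$ has a classifying space with finite $d$-skeleton $L$, which we take to be simplicial. Another classifying space is an infinite cyclic cover of $(S^1\vee S^1)^{d+1}$. The base has non-zero Euler characteristic, so the cover has infinite dimensional homology \cite{Milnor}. This can only occur in degree $d+1$. Take $\HH=\HH_L$.

\medskip
\noindent\emph{Proof of Part (2).} Apply Rabin's construction \cite[proof of Theorem IV.4.1]{LS} to $G_2$ and a finitely presented group with unsolvable word problem. It computes from each word $w$ a finite presentation of a group $D_w$. If $w=1$, then $D_w$ is trivial. Otherwise $D_w$ is built from $G_2$ by free products, HNN extensions and an amalgamated product, all over free subgroups. In that case $H_3(G_2)$ embeds in $H_3(D_w)$ by the Mayer-Vietoris sequence.

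Let $L_w$ triangulate the presentation complex and let $\HH=\HH_{L_w}$. If $w\neq1$, the shift-invariant cocycles of range one form an infinite dimensional space, and $\M_X^{\Z^2}\neq\Gi_X^{\Z^2}$ by Theorem \ref{thm:main}. If $w=1$, then $P$ is contractible and $\M_X^{\Z^2}=\Gi_X^{\Z^2}$. Moreover the shift-invariant cocycles of range one lie in $\mathbf B_0$, which is finite dimensional by \eqref{eq:exact} because $Y_0/\Z^2$ is a finite complex. So either algorithm would solve the word problem.

\medskip
\noindent\emph{Proof of Part (3).} Let $N$ be the product of a closed oriented hyperbolic surface and a $(d-1)$-torus. Let $L$ be the $d$-skeleton of a smooth triangulation of $N$, and let $\HH=\HH_L$. Since $N$ is aspherical, a $d$-sphere in $L$ bounds a ball in $N$. Let $\chi$ be the signed volume of this ball. It is the integral, over a lift of the sphere, of a primitive of the volume form on the universal cover. So $\chi$ is admissible.

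We first show that $M^\chi$ is not a Gibbs cocycle. Map the $d$-skeleton of $K$ to $L$ by sending each cube into the simplex spanned by the $\varphi$-images of its vertices. This extends to a map $\psi:P\to N$, which is an isomorphism on $\pi_1$. We obtain a map of pairs $(\hP,Y_r)\to(N,L)$, and $M^\chi=M_h$ where $h$ is the pullback of the volume class. So for $\Lambda=\{0\}$ the image of $M^\chi$ in \eqref{eq:exact} is $\psi^*[\mathrm{vol}]$.

The vertices of a simplex of $L'$ form a clique in $\HH$. Hence the inclusion of the $1$-skeleton of $L'$ in $K$ extends to a map $L\to K$. Since $\pi_d(P)=0$, it extends further to $N\to P$. The composite with $\psi$ is an isomorphism on $\pi_1(N)$, and therefore a homotopy equivalence. Thus $\psi^*[\mathrm{vol}]\neq0$ and $M^\chi\notin\Gi^{\{0\}}_X$.

We now construct the measure. Fix a vertex $o$, and call $\{v\ |\ x_v\neq o\}$ the \emph{defect set} of $x$. The volume form on the universal cover of $N$ has a bounded primitive. Using a simplicial carried map we find a constant $C$ such that, for based $x$, $|M^\chi(o,x)|$ is at most $C$ times the size of the defect set. Put
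$$M(x,y):=M^\chi(x,y)+\beta\sum_v\big(1_{y_v=o}-1_{x_v=o}\big).$$
Choose $\beta$ so large that $\sum_F(|\HH|e^{C-\beta})^{|F|}\leq1$, where $F$ runs over the finite connected sets containing the origin and $|\HH|$ is the number of vertices. Let $\nu_n$ be the probability measure proportional to $\exp M(o,x)$ on the configurations with defect set in $[-n,n]^d$.

Any component of the defect set can be replaced by $o$, and $M(o,x)$ is additive over the components because $M$ has range one. For a finite set $B$, erase the components which meet $B$. The total weight of the configurations sent to a given one is at most $2^{|B|}$ times its weight. Hence $\nu_n([o]_B)\geq2^{-|B|}$.

Let $\mu$ be a limit point of the averages of $\nu_n$ over the shifts by $[-n,n]^d$. It is shift-invariant and satisfies $\mu([o]_B)\geq2^{-|B|}$. Also
$$\mu([y]_B)=e^{M(x,y)}\mu([x]_B)$$
whenever $B$ contains the sites where $x\neq y$ and their neighbours, since this holds for all but a vanishing proportion of the shifted measures. By Lemma \ref{lem:extend}(1) every pattern of $X$ has positive probability. So $\mu$ is an MRF of range one with support $X$ and cocycle $M$. As $M-M^\chi$ is Gibbs and $M^\chi$ is not, $\mu$ is not a Gibbs state for any finite range interaction.\qed

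\section{Further Directions}\label{sec:further}
\begin{enumerate}
\item When the obstruction vanishes we obtain an interaction of finite range, but not necessarily a nearest neighbour one. Which Gibbs cocycles of range one come from nearest neighbour interactions, and which classes in Theorem \ref{thm:main} contain a cocycle of range one? Answers to these would settle the nearest neighbour form of the classification problem in \cite{C}.

\item Not every class in Theorem \ref{thm:main} comes from a fully supported shift-invariant MRF. The height cocycle on $3$-colourings does not \cite{CM}, while the volume class in Theorem \ref{thm:negative} does. Which classes do?

\item Does every strongly irreducible shift of finite type on $\Z^d$, $d\geq3$, satisfy $\M_X^{\Z^d}=\Gi_X^{\Z^d}$? Our proof for hom-shifts rests on the operators $T_B$, which have no evident analogue in general.
\end{enumerate}

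\end{document}
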